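\documentclass[]{iopart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Jammed disks of random weights in a narrow channel: exact crossover,
critical points and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard disks of equal size and random weights are jammed in a narrow channel
under transverse gravity. The disks cannot pass each other, so their sequence
is quenched. Identical disks are known to have one critical point, which
separates jamming patterns of period two and period three. We determine what
the random weights do to it. Near criticality the jammed microstates are
directed paths on a helical cylinder. For log-gamma distributed weights we
obtain volume and entropy exactly throughout the critical region. For bounded
weights we prove that the isolated critical point is not robust. It
disappears, along with the residual entropy, if the distribution is
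continuous. It splits into an equally spaced sequence if there are two
weights, and into a devil's staircase if there are three with incommensurate
differences. On both sides of the critical region the ordered patterns break
up into domains. Their free energy obeys a single scaling law, which depends
on the distribution only through its mean and variance and holds uniformly
down to zero intensity of agitation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Granular matter at rest is far from thermal equilibrium, yet its volume and
its degree of disorder can be reproducible. Configurational statistics
accounts for this by assigning Gibbs-like probabilities to jammed microstates,
with the intensity of random agitations in the role of temperature
\cite{EO89}. Exact results are rare because the jammed microstates can seldom
be listed. Hard disks in a sufficiently narrow channel are an exception
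\cite{BS06}.

Gundlach, Karbach, Liu and M\"uller \cite{GKLM} solved this system for
identical disks in a transverse gravitational field. At low intensity the
disks form a zigzag of period two if pressure dominates and a pattern of period
three if gravity dominates. The two regimes meet at a critical point. There
the volume jumps, an extensive entropy survives, and the macrostate depends on
the path of approach. The critical point persists in a simple model of
friction.

Later work has treated pressure and density profiles \cite{MLB14} and
alternating sequences of two sizes and weights \cite{LM20,LM22}, where critical
points are again found. Random sequences were named as the next goal. They have
since been analysed for two sizes in a horizontal plane, with a protocol that
lets the disks exchange places \cite{LKM25}. The sequence is then annealed and
gravity plays no part. We know of no solution with gravity and a frozen random
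sequence, which is the natural situation in a channel too narrow for passing.

Here we consider $N+1$ frictionless disks of diameter $\sigma$ in a channel of
width $H$, with $1<H/\sigma<1+\sqrt{3/4}$. Their masses $m_n$ are independent,
identically distributed and fixed once and for all. The model of \cite{GKLM} is
the case of zero variance.

The analysis draws on the theory of disordered systems. Log-gamma weights were
introduced for directed polymers by Sepp\"al\"ainen \cite{Sep12}, and the
stationary distributions of periodic polymers are studied in \cite{CGS24}. For
the random-field Ising chain, staircases \cite{DVP78,BA83}, the rounding of
jumps \cite{AW90}, domains \cite{IM75} and a Bessel-function scaling law
\cite{MW68,DH83,CGG19,Col24} are well known. These results do not settle the
present problem, where two- and threefold degenerate patterns compete under a
hard constraint.

We first reduce the jammed microstates to paths, with an explicit error bound
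(Sec.~\ref{sec:meth}). One family of weight distributions is then solved
exactly (Sec.~\ref{sec:entr}). The critical points are determined by the atoms
of the distribution (Sec.~\ref{sec:crit}). A universal law describes the
domains on both sides (Sec.~\ref{sec:order}). The scope of the results is
assessed at the end (Sec.~\ref{sec:con}).

\section{Methodology}\label{sec:meth}

Fractional exclusion statistics, as used in \cite{GKLM}, assigns one activation
energy to each species of quasiparticle. With quenched weights that energy
depends on position. We therefore work with random transfer matrices.

\subsection{Energetics}

We adopt the protocol and the stability criterion of \cite{GKLM}. The disks are
agitated with intensity $T$ at pressure $p$ and then jammed by a force much
larger than their weight. Each jammed disk touches the upper wall
(\textsf{U}) or the lower wall (\textsf{D}), and no three consecutive disks
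touch the same wall. We let all sequences begin with \textsf{UD} and end with
\textsf{DU}.

A pair \textsf{UU} is a particle \textsf{1} and a pair \textsf{DD} is a particle
\textsf{2}. Each adds the volume $q\sigma$, where
$q\doteq1-\sqrt{1-(H/\sigma-1)^2}$. With the disks labelled $n=0,\ldots,N$, a
microstate has probability proportional to $e^{-E/T}$, where
\begin{equation}\label{eq:E}
\fl E=J(N_1+N_2)+\sum_{n\ge1\ \mathrm{at\ upper\ wall}}u_n,\qquad
J\doteq pq\sigma,\quad u_n\doteq m_ng(H-\sigma).
\end{equation}
We call the $u_n$ weights. They have mean $\bar u$ and standard deviation
$\delta$, and they lie in an interval $[u_-,u_+]$ with $u_->0$. We define
\begin{equation}\label{eq:def}
\fl \omega_n\doteq u_n-2J,\qquad \epsilon\doteq\bar u-2J,\qquad
\eta\doteq\min\{u_-,\,2J-(u_+-u_-)\},
\end{equation}
and assume $\eta>0$ throughout.

The sum in (\ref{eq:E}) has $(N+N_1-N_2)/2$ terms. Identical disks thus have
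activation energies $J\pm\gamma$ with $\gamma=\bar u/2$, and the critical point
$\gamma=J$ is at $\epsilon=0$. (Reference \cite{GKLM} writes
$\gamma=mg(H-\sigma)$. The factor of two does not affect results expressed
through $\gamma$.)

\subsection{Combinatorics}\label{sec:comb}

Every particle \textsf{1} sits in one of two environments, and it can be removed
by the corresponding move:
\begin{equation}\label{eq:moves}
\mathsf{UD\,UU\,D}\to\mathsf{UD\,DU\,D},\qquad
\mathsf{UDD\,UU\,D}\to\mathsf{UDU\,DU\,D}.
\end{equation}
The first move lowers $E$ by at least $u_-$ and the second by at least
$2J-(u_+-u_-)$. Neither move creates a particle \textsf{1} or disturbs another
one. We remove these particles from left to right. Each move can be undone if
the position of the particle is known, because the disk preceding that position
shows which move was made. Hence the full partition function $\mathcal{Z}$ and
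its restriction $\mathcal{Z}^0$ to $N_1=0$ satisfy
\begin{equation}\label{eq:peierls}
\mathcal{Z}^0\le\mathcal{Z}\le\mathcal{Z}^0\,(1+e^{-\eta/T})^N .
\end{equation}

If $N_1=0$, the upper disks $0=n_0<n_1<\cdots<n_r=N$ form a \emph{path} with
steps of length 2 or 3. Since $N_2=N-2r$, the energy is $JN$ plus the
\emph{path energy} $\sum_{i=1}^r\omega_{n_i}$. Therefore
$\mathcal{Z}^0=e^{-JN/T}Z_N$, where
\begin{equation}\label{eq:rec}
Z_n=e^{-\omega_n/T}\,(Z_{n-2}+Z_{n-3}),\qquad Z_0=1,\quad Z_{-1}=Z_{-2}=0 .
\end{equation}
Writing $n=2i+3j$ turns (\ref{eq:rec}) into the recursion of a directed polymer
on the square lattice, with $(i,j)$ and $(i+3,j-2)$ identified.

\subsection{Statistical mechanics}\label{sec:stat}

Equation (\ref{eq:rec}) is generated by non-negative $3\times3$ matrices. Any
five consecutive ones have a strictly positive product. We use two standard
facts about such products, valid for $\E|\omega|<\infty$ \cite{FK60,Hen97}. All
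entries grow at the same non-random rate. The ratios $Z_{n+1}/Z_n$ forget their
initial values and converge in distribution to a unique stationary law. The same
facts apply to the $4\times4$ matrices of the full model. Thus the free energies
\begin{equation}
f\doteq-\lim_{N\to\infty}\frac{T}{N}\ln\mathcal{Z},\qquad
\varphi\doteq-\lim_{N\to\infty}\frac{T}{N}\ln Z_N
\end{equation}
are the same for almost every sequence of weights. By (\ref{eq:peierls}),
\begin{equation}\label{eq:red}
0\le J+\varphi-f\le Te^{-\eta/T},
\end{equation}
and $f=J+\varphi$ holds exactly at $T=0$. Excess volume and entropy per disk
(with $k_B=1$) are
\begin{equation}
\bar V=q\sigma\,\partial f/\partial J,\qquad \bar S=-\partial f/\partial T .
\end{equation}

Both free energies are concave in $J$ and in $T$, and they decrease with $T$. We
repeatedly use that derivatives of concave functions converge wherever the limit
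function is differentiable. We also note that $\varphi(T)$ differs from
$\varphi(0)$ by at most $T\ln2$, and that replacing the $\omega_n$ by
$\tilde\omega_n$ changes $\varphi$ by at most $\E|\omega-\tilde\omega|$.

For identical disks, (\ref{eq:rec}) gives
\begin{equation}\label{eq:pure}
\varphi=-T\ln z,\qquad z^3=e^{-\epsilon/T}(1+z).
\end{equation}
This is the equation for the critical macrostates of \cite{GKLM}, reached in the
limit $J/T\to\infty$ at fixed $\epsilon/T$. Random weights add a second
parameter, $\delta/T$, to this \emph{critical limit}.

\section{Configurational entropy}\label{sec:entr}

\subsection{Nonzero intensity}\label{sec:lg}

Let $G_n$ be independent with density $G^{\theta-1}e^{-G}/\Gamma(\theta)$, and
take
\begin{equation}\label{eq:lg}
\fl \omega_n=T\ln(G_n/\lambda),\qquad
\epsilon=T[\psi(\theta)-\ln\lambda],\qquad \delta^2=T^2\psi'(\theta),
\end{equation}
where $\psi$ is the digamma function. Every pair $(\epsilon/T,\delta/T)$ with
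$\delta>0$ is realized by exactly one pair $(\theta,\lambda)$. To obtain
positive, bounded weights we clip $\omega_n$ at $\pm J/2$, which gives $\eta=J$.
By Sec.~\ref{sec:stat}, the clipping and the particles \textsf{1} change $f$ by
amounts exponentially small in $J/T$. The following results for the unclipped
path model are therefore exact in the critical limit.

We consider five consecutive terms $Z_1,\ldots,Z_5$ of a positive solution of
(\ref{eq:rec}), up to a common factor, and set
\begin{equation}\label{eq:AB}
\fl A_i\doteq\lambda Z_i/Z_{i+2},\qquad B_i\doteq\lambda Z_i/Z_{i+3},\qquad
\mbox{so that}\quad A_1A_2A_3=\lambda B_1B_2 .
\end{equation}
The stationary density of the four logarithmic ratios is
\begin{equation}\label{eq:P}
P(Z_1,\ldots,Z_5)=\Xi^{-1}(B_1B_2)^\theta\,e^{-A_1-A_2-A_3-B_1-B_2}.
\end{equation}
This has the conditioned product form known for periodic polymers \cite{CGS24}.
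We verify it directly for the helix. The recursion reads $G_6=A_4+B_3$, so
$\ln Z_6$ has conditional density $G_6^\theta e^{-G_6}/\Gamma(\theta)$. The
quantity $G'\doteq A_1+B_1=\lambda Z_1(Z_3+Z_4)/(Z_3Z_4)$ satisfies
$B_1G_6=B_3G'$. Hence
\begin{equation}
P(Z_1,\ldots,Z_5)\,\frac{G_6^\theta e^{-G_6}}{\Gamma(\theta)}
=P(Z_2,\ldots,Z_6)\,\frac{G'^\theta e^{-G'}}{\Gamma(\theta)}.
\end{equation}
Since $G'$ is proportional to $Z_1$, the last factor integrates to one over
$\ln Z_1$. This proves stationarity.

The normalization involves, for $\nu=2,3$, the functions
\begin{equation}\label{eq:I}
\fl I_\nu(X)\doteq\int e^{-x_1-\cdots-x_\nu}\,\prod_{i=2}^{\nu}\frac{dx_i}{x_i}
\,\bigg|_{x_1=X/(x_2\cdots x_\nu)}
=\frac{\E\big[(\Sigma_\nu-\ln X)_+^{\nu-1}\big]}{(\nu-1)!}.
\end{equation}
Here $y_+\doteq\max(y,0)$, and $\Sigma_\nu$ is the logarithm of a product of
$\nu$ independent unit exponential variables. The two forms agree because both
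have Mellin transform $\Gamma(s)^\nu$. Integrating (\ref{eq:P}) first over the
$A_i$, or first over the $B_i$, gives
\begin{eqnarray}
\Xi&=&\Gamma(\theta)^2\,\E\big[I_3(\lambda G_1G_2)\big]
=\lambda^{-\theta}\Gamma(\theta)^3\,\E\big[I_2(G_1G_2G_3/\lambda)\big]
\label{eq:Xi}\\
&=&\int_{c-i\infty}^{c+i\infty}\frac{ds}{2\pi i}\,
\Gamma(s)^3\,\Gamma(\theta-s)^2\,\lambda^{-s},\qquad 0<c<\theta .
\label{eq:MB}
\end{eqnarray}

In the stationary state $\ln Z_n$ grows on average by $-\varphi/T$ per site.
Therefore $\partial_\theta\ln\Xi=\E_P\ln(B_1B_2)=2\ln\lambda+6\varphi/T$. With
$\bar V/q\sigma=1-2\,\partial\varphi/\partial\epsilon$ we obtain
\begin{equation}\label{eq:exact}
\fl \varphi=\frac{T}{6}\left[\frac{\partial\ln\Xi}{\partial\theta}
-2\ln\lambda\right],\qquad
\frac{\bar V}{q\sigma}=\frac13\left[1+\lambda\,
\frac{\partial^2\ln\Xi}{\partial\lambda\,\partial\theta}\right].
\end{equation}

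The entropy cannot be read off by differentiation, because (\ref{eq:lg}) ties
the distribution to $T$. We compute the mean path energy instead. Consider a disk
in the bulk, with energy $\omega$. The partition functions that end three, two and
one sites to its left are distributed, up to a factor, as $Z_3,Z_4,Z_5$ in
(\ref{eq:P}). Those on its right are an independent copy $Z_3',Z_4',Z_5'$. A path
visits the disk or jumps over it in one of three ways. Hence
\begin{eqnarray}\label{eq:S}
\bar S=\frac1T\left(\E\left[\frac{\omega\,e^{-\omega/T}Q_1}
{e^{-\omega/T}Q_1+Q_0}\right]-\varphi\right),\\
Q_1\doteq(Z_3+Z_4)(Z_3'+Z_4'),\qquad Q_0\doteq Z_5Z_5'+Z_5Z_4'+Z_4Z_5' .
\nonumber
\end{eqnarray}
Equations (\ref{eq:MB})--(\ref{eq:S}) give the curve $\bar S(\bar V)$, with
parameter $\lambda$, in terms of explicit integrals for every value of $\delta/T$.
The limit $\theta\to\infty$ is (\ref{eq:pure}).

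\subsection{Zero intensity}\label{sec:zero}

Now let $T\to0$ with $\theta=T/\delta$ and $-T\ln\lambda=\epsilon+\delta$. A gamma
variable of shape $\theta$ is the product of one of shape $\theta+1$ and an
independent factor $e^{-Y/\theta}$, with $Y$ a unit exponential. Thus
$\omega\to\epsilon+\delta(1-Y)$ with convergence of all moments. The weights have
an exponential tail on the light side.

By (\ref{eq:I}), $T^2I_3(e^{-y/T})\to y_+^2/2$, with a polynomial bound. The first
form of (\ref{eq:Xi}) then shows that $t\doteq-(T/\delta)\ln(B_1B_2)$ has limiting
density proportional to $t\,e^{-t}(1+x+t)_+^2$ on $t>0$, where
$x\doteq\epsilon/\delta$. Equation (\ref{eq:exact}) becomes
$\varphi/\delta=(1+x)/3-\E[t]/6$. The integrals are elementary:
\begin{equation}\label{eq:exp}
\fl \begin{array}{lll}
\displaystyle\frac{\varphi}{\delta}=\frac x2-\frac{1}{2(2-x)},&
\displaystyle\frac{\bar V}{q\sigma}=\frac1{(2-x)^2},& x\le-1,\\[4mm]
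\displaystyle\frac{\varphi}{\delta}=\frac x3-\frac{2(x+4)}{3(x^2+6x+11)},\quad&
\displaystyle\frac{\bar V}{q\sigma}=\frac13-\frac{4(x^2+8x+13)}{3(x^2+6x+11)^2},
\quad& x\ge-1 .
\end{array}
\end{equation}
The branches join at $\bar V/q\sigma=\frac19$. For identical disks
$\bar V/q\sigma$ jumps from $0$ to $\frac13$ at $\epsilon=0$. Here it crosses over
continuously and takes the value $\frac{23}{121}$ at $\epsilon=0$.

\section{Criticality}\label{sec:crit}

We now admit any bounded distribution with $\delta>0$. We call $J$ \emph{critical}
if the volume at $T=0$ jumps there. By concavity, these are exactly the points
where the limit of $\bar V$ as $(J',T)\to(J,0)$ depends on the path of approach. An
\emph{atom} is a weight that occurs with positive probability. Let
\begin{equation}\label{eq:C}
\fl \mathcal{C}\doteq\Big\{\alpha_0+\sum_{i=1}^j(\alpha_i-\alpha_i')\;:\;j\ge0,\
\mbox{all $\alpha_i,\alpha_i'$ atoms}\Big\}.
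\end{equation}
We prove three statements, valid in the range $\eta>0$.
\begin{enumerate}
\item If $J$ is critical, then $2J\in\mathcal{C}$ and $\lim_{T\to0}\bar S>0$. If
there are no atoms, there is no critical point and $\lim_{T\to0}\bar S=0$ for every
$J$.
\item Conversely, $J$ is critical if $2J$ is an atom, or if $2J\in\mathcal{C}$ and
$|2J-u_+|\ge3(u_+-u_-)$. If there are only two weights, every
$2J\in\mathcal{C}$ is critical.
\item If the distribution consists of atoms only, the volume at $T=0$ changes only
by jumps.
\end{enumerate}
Two weights thus produce equally spaced critical points. Three weights whose
differences have an irrational ratio make $\mathcal{C}$ dense. Outside the window
excluded in (ii), the volume is then a devil's staircase with a jump in every
interval.

\subsection{Pinned disks}\label{sec:pin}

Certain local sequences of weights force a disk to the upper wall, whatever the
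surroundings. Choose $a<b$ in the support of the distribution. Put $\nu=2$ if
$a\le2J$ and $\nu=3$ otherwise. Consider a window of $L$ sites with $u_n=a$ at the
multiples of $\nu$ and $u_n=b$ elsewhere. We take $L$ to be a multiple of $\nu$ and
call a multiple of $\nu$ near the middle the centre.

A path that advances by $l$ sites makes between $l/3$ and $l/2$ steps. If $n_b$ of
these end on a weight $b$, its energy is at least
\begin{equation}\label{eq:bound}
l(a-2J)/\nu+n_b(b-a).
\end{equation}
From any entry site the multiples of $\nu$ can be reached in a bounded number of
steps, and likewise for the exit. An optimal crossing therefore has energy at most
$L(a-2J)/\nu+O(1)$, so its $n_b$ is bounded independently of $L$. For large $L$ it
visits multiples of $\nu$ on both sides of the centre. Between two such sites,
(\ref{eq:bound}) shows that the periodic path is the only optimal one. That path
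contains the centre.

Every crossing that misses the centre can thus be improved inside the window. There
are finitely many crossings. The gain is therefore at least some $\kappa>0$, also
after small changes of $J$ and of the weights. We call a window with such nearby
weights a \emph{pin}.

We divide the chain into windows of length $L$. They are pins independently and with
positive probability. The centres of the pins cut the chain into a stationary ergodic
sequence of blocks, whose length $\ell$ has finite mean. Optimal paths visit all
these centres. For $J'$ near $J$ it follows that
\begin{equation}\label{eq:block}
\varphi(J',T=0)=\E[E_{\min}(J')]/\E[\ell],
\end{equation}
where $E_{\min}$ is the least path energy across a block. This function is piecewise
linear in $J'$. Its slope is $-2r$, where $r\le\ell$ is the number of steps. By
dominated convergence the volume jumps at $J$ by
\begin{equation}\label{eq:jump}
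2q\sigma\,\E[r_{\max}-r_{\min}]/\E[\ell],
\end{equation}
with the extremes taken over the optimal paths of the block.

The residual entropy is also a block average. Repairing each missed pin gains at
least $\kappa$ and is at most $2^L$-to-one. As in (\ref{eq:peierls}), forcing the
path through all centres then changes $\varphi/T$ by at most $2^Le^{-\kappa/T}$. The
forced partition function factorizes over blocks. Letting $T\to0$ in
$[\varphi(0)-\varphi(T)]/T$, with domination by $\ell\ln2$, and using (\ref{eq:red})
and concavity, we find
\begin{equation}\label{eq:s0}
\lim_{T\to0}\bar S=\E[\ln\Omega]/\E[\ell],
\end{equation}
where $\Omega$ is the number of optimal paths of the block.

\subsection{Necessary condition}

Suppose that a block has two optimal paths with different numbers of steps. Between
consecutive common sites the two paths have equal energies. They also interlace
there. Indeed, if they leave a common site along $n_i$ and $n_i'$ with $n_1<n_1'$,
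then $n_i'-n_i$ and $n_{i+1}-n_i'$ start out positive and change by at most one per
step. Neither can change sign before the paths meet.

On some stretch the numbers of steps therefore differ by exactly one. Equality of
the energies then states that $2J$ is a sum of $j+1$ weights minus a sum of $j$
others. There are countably many choices of the disks involved. For each choice,
independence implies that the relation has probability zero unless all these weights
are atoms. Hence (\ref{eq:jump}) vanishes for $2J\notin\mathcal{C}$.

If (\ref{eq:jump}) is positive, so is (\ref{eq:s0}). Without atoms, distinct paths
almost surely have distinct energies and $\Omega=1$. This proves (i). If all weights
are atoms, every kink of every $E_{\min}$ has $2J'$ in the countable set
$\mathcal{C}$. By (\ref{eq:block}) the volume is locally an average of step functions
with steps in that set. This proves (iii).

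\subsection{Sufficient condition}

By (\ref{eq:jump}), it is enough to exhibit atoms which, placed between two pins,
admit optimal paths with different numbers of steps. If $2J$ is an atom, a long run
of this atom will do. An optimal path has two sites in the run at least eight apart.
They can be joined at zero energy with different numbers of steps.

Otherwise let $a<b$ be the smallest and largest atoms in a representation
(\ref{eq:C}) of $2J$. Put $d\doteq b-a$ and $t\doteq|2J-b|$. Under the hypotheses of
(ii), either $2J>b$ and $\nu=2$, or $2J<a$ and $\nu=3$. We first write
\begin{equation}\label{eq:partial}
t=d_1+\cdots+d_j,\qquad\mbox{with all partial sums in }[0,t],
\end{equation}
where each $d_l$ is a difference of atoms from $[a,b]$.

For two weights we take all $d_l=d$. In the general case the hypothesis gives
$t\ge2d$. We begin and end with a term $d$, and write the remainder $t-2d$ as a sum of
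differences in any way. These are then ordered as follows. We add a positive term if
the running sum is at most $t-d$ and such a term is left, and a negative term
otherwise. Since $|d_l|\le d$ and $t-d\ge d$, the running sum stays in $[0,t]$.

Now take a long stretch of the periodic sequence of Sec.~\ref{sec:pin}, with a pin at
each end, and modify its middle. For $\nu=2$ set $u_0=b$ and choose atoms with
$u_{2l}-u_{2l-1}=d_l$ for $1\le l\le j$. For $\nu=3$ choose atoms with
$u_{3l}-u_{3l+1}=d_l$ for $1\le l\le j$, and keep all $u_{3l+2}=b$. The same
differences define $d_l\le0$ for all other $l$. By (\ref{eq:partial}), the sum of the
$d_l$ over any interval is at most $t$.

Every path between the two centres consists of the periodic path and excursions from
it. For $\nu=2$ an excursion replaces the sites $2i,2i+2,\ldots,2i'$ by the odd sites
between them. It has one step fewer and costs
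\begin{equation}
2J-u_{2i}-\sum_{l=i+1}^{i'}d_l\;\ge\;t-\sum_{l=i+1}^{i'}d_l\;\ge\;0 .
\end{equation}
For $\nu=3$ an excursion inserts the site $3i+2$ and replaces each site $3l$,
$i<l\le i'$, by $3l+2$ or $3l+1$. It has one step more and costs at least
\begin{equation}
b-2J-\sum_{l=i+1}^{i'}d_l\;=\;t-\sum_{l=i+1}^{i'}d_l\;\ge\;0 ,
\end{equation}
a bound attained by always using $3l+1$. In both cases the periodic path is optimal,
and an excursion with $i=0$, $i'=j$ costs nothing. This proves (ii).

\subsection{Two weights}

Let a fraction $c$ of the disks have weight $u_-$ and the rest $u_+=u_-+d$. For
$2J\ge u_+$ the plateaus can be found in closed form. All $\omega_n\le0$, so allowing
steps longer than 3 does not lower the minimum energy. The least energy $M_n$ of a set
of non-adjacent sites up to $n$ obeys $M_n=\min(M_{n-1},M_{n-2}+\omega_n)$. This is
the familiar recursion for weighted independent sets \cite{GNS06}. For
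$\chi_n\doteq(M_{n-1}-M_n)/d$ it reads $\chi_n=(-\omega_n/d-\chi_{n-1})_+$.

At $2J=u_++jd$ with $j=0,1,\ldots$, the variable $-\omega_n/d$ equals $j+1$ with
probability $c$ and $j$ otherwise. Substitution shows that the stationary
probabilities of $\chi=0,\ldots,j,j+1$ are proportional to $1,\ldots,1,c$. Thus
\begin{equation}
\varphi=-d\,\E[\chi]=-\frac d2\left[j+c+\frac{c(1-c)}{j+1+c}\right].
\end{equation}
By (i), $\varphi$ is linear between these points. Its slopes give
\begin{equation}\label{eq:plateau}
\fl \frac{\bar V}{q\sigma}=\frac{c(1-c)}{(j+1+c)(j+2+c)}
\qquad\mbox{for}\quad u_++jd<2J<u_++(j+1)d .
\end{equation}
This holds for the full model at $T=0$, for any two positive masses.

\section{Ordering tendencies}\label{sec:order}

Away from the critical region the preferred pattern has period $\nu=2$ for
$\epsilon<0$ and period $\nu=3$ for $\epsilon>0$. Its path energy per disk is
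$\epsilon/\nu$. The pattern has $\nu$ translates, and each step of the other length is
a wall between two of them. We measure the free energy gained from walls by
\begin{equation}
D\doteq\epsilon/\nu-\varphi .
\end{equation}

\subsection{Scaling law}

Let the distribution be arbitrary, subject to $\E|u-\bar u|^3\le C\delta^3$ with a
fixed constant $C$. We prove that, as $|\epsilon|/\max(\delta,T)\to\infty$,
\begin{equation}\label{eq:law}
\fl D=\frac{\delta^2}{\nu T}\,R_\nu(X)\,[1+o(1)],\qquad
X\doteq\left(\frac T\delta\right)^{2\nu}e^{-|\epsilon|/T},\qquad
R_\nu(X)\doteq-\frac{XI_\nu'(X)}{I_\nu(X)} .
\end{equation}
The error is uniform in the distribution and in the ratio $T/\delta$. At $T=0$ the
leading term is to be read as its limit,
\begin{equation}\label{eq:D0}
D_0\doteq\frac{\nu-1}{\nu}\,\frac{\delta^2}{|\epsilon|}.
\end{equation}
For $\nu=2$ we have $R_2=\sqrt X\,K_1(2\sqrt X)/K_0(2\sqrt X)$. Laplace's method in the
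first form of (\ref{eq:I}), and the second form directly, give
\begin{equation}\label{eq:R}
\fl R_\nu(X)\simeq X^{1/\nu}\quad(X\to\infty),\qquad
R_\nu(X)\simeq\frac{\nu-1}{\ln(1/X)}\quad(X\to0).
\end{equation}

The proof compares distributions by Lindeberg's replacement method (see
\cite{Cha06}). A comparison with a solvable model was used for the Ising chain in
\cite{Col24}. The second and third derivatives of $-T\ln Z_N$ with respect to one
$\omega_n$ are cumulants of a variable with values 0 and 1. They are bounded in modulus
by $1/4T$ and $1/T^2$. We replace the $\omega_n$ one at a time and expand about
$\epsilon$. This yields
\begin{equation}\label{eq:lind}
0\le D-D_{\mathrm{id}}\le\frac{\delta^2}{8T},\qquad
|D-D_{\mathrm{lg}}|\le C'\frac{\delta^3}{T^2}.
\end{equation}
Here $D_{\mathrm{id}}$ refers to identical disks with the same $\epsilon$, and
$D_{\mathrm{lg}}$ to the distribution (\ref{eq:lg}) with the same $\epsilon$ and
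$\delta$. The constant $C'$ depends only on $C$, because $\psi'''\le6\psi'^2$ bounds
the fourth central moment of (\ref{eq:lg}) by $9\delta^4$.

Every sequence of parameters has a subsequence in one of the following three regimes.
It suffices to prove (\ref{eq:law}) in each.

\emph{First regime: $X\to\infty$.} Equation (\ref{eq:pure}) gives
\begin{equation}\label{eq:Did}
D_{\mathrm{id}}\simeq\frac T\nu\,e^{-|\epsilon|/\nu T}
=\frac{\delta^2}{\nu T}X^{1/\nu}.
\end{equation}
The first bound in (\ref{eq:lind}) is negligible by comparison, and (\ref{eq:law})
follows from (\ref{eq:R}).

\emph{Second regime: $X$ bounded and $\delta|\epsilon|/T^2\to0$.} Now $\delta/T\to0$
and $\theta\to\infty$. Set $h(y)\doteq I_\nu(e^y)$ and
$y\doteq\nu\psi(\theta)-|\epsilon|/T$. Let $W$ be the sum of $5-\nu$ independent copies
of $\ln G-\psi(\theta)$. Inserting the form of (\ref{eq:Xi}) that contains $I_\nu$ into
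(\ref{eq:exact}) gives the identity
\begin{equation}\label{eq:tilt}
D_{\mathrm{lg}}=-\frac T6\,\frac{\E[W\,h(y+W)]}{\E[h(y+W)]}.
\end{equation}
We have $\E W=0$, $\E W^2=6\delta^2/\nu T^2$ and $\E|W|^3=O(\delta^3/T^3)$. Also
$y-\ln X=\nu[\psi(\theta)+\ln\psi'(\theta)]\to0$, so $y$ is bounded above.

By the second form of (\ref{eq:I}), $h''$ is a bounded probability density for $\nu=2$
and a probability for $\nu=3$. On any half-line $y\le y_0$, both $h$ and $-h'$ stay
away from zero and $h'/h$ is bounded. Taylor's formula shows that the numerator of
(\ref{eq:tilt}) is $h'(y)\E W^2+O(\E|W|^3)$ and the denominator is $h(y)+O(\E W^2)$.
Hence
\begin{equation}
D_{\mathrm{lg}}=\frac{\delta^2}{\nu T}R_\nu(e^y)\,[1+O(\delta/T)].
\end{equation}
The same bounds show that $\ln R_\nu(e^y)$ has a bounded derivative on the half-line,
so $e^y$ may be replaced by $X$. Finally $X\ge e^{-|\epsilon|/T}$, and (\ref{eq:R})
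implies $1/R_\nu(X)=O(|\epsilon|/T)$. The second bound in (\ref{eq:lind}) thus has
relative size $O(\delta|\epsilon|/T^2)\to0$.

\emph{Third regime: $T^2=O(\delta|\epsilon|)$, including $T=0$.} The replacement bound
is too weak here, and we use convexity. Put $\tau\doteq|\epsilon|^{2/3}\delta^{1/3}$,
so that $T/\tau\to0$. For all intensities $0<T'\le2\tau$,
\begin{equation}
T'\ln(1/X)=|\epsilon|+2\nu T'\ln(\delta/T')\simeq|\epsilon| .
\end{equation}
By (\ref{eq:R}), the right-hand side of (\ref{eq:law}) is asymptotic to $D_0$ at all
these intensities. The values $\tau$ and $2\tau$ belong to the second regime, so
$D(\tau)\simeq D(2\tau)\simeq D_0$. Since $D$ is increasing and convex in $T$,
\begin{equation}
2D(\tau)-D(2\tau)\le D(0)\le D(T)\le D(\tau).
\end{equation}
Therefore $D(T)\simeq D_0$, which completes the proof.

The law carries over to the full model, with $f-J$ in place of $\varphi$, whenever
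$|\epsilon|\le\eta$. The error in (\ref{eq:red}) is then at most $Te^{-|\epsilon|/T}$,
which is negligible against $D\ge D_{\mathrm{id}}$ by (\ref{eq:Did}). At $T=0$ the
condition $\eta>0$ suffices.

\subsection{Domains}

The density of walls is $\rho=\bar V/q\sigma$ for $\nu=2$ and
$\rho=(1-3\bar V/q\sigma)/2$ for $\nu=3$. In both cases
$\rho=-\nu\,\partial D/\partial|\epsilon|$, and $\bar S=\partial D/\partial T$.

Convexity allows us to differentiate (\ref{eq:law}). At fixed $X$, replace $|\epsilon|$
by $|\epsilon|+sT$, or $T$ by $T(1-sT/|\epsilon|)$. In units of the original
$\delta^2/\nu T$, either change turns $D$ into a convex function of $s$ that converges
to $R_\nu(Xe^{-s})$. The derivatives at $s=0$ converge as well:
\begin{equation}\label{eq:rhoS}
\frac{T^2}{\delta^2}\,\rho\to XR_\nu'(X),\qquad
\frac{\nu T^3}{\delta^2|\epsilon|}\,\bar S\to XR_\nu'(X).
\end{equation}
At $T=0$, replacing $\epsilon$ by $s\epsilon$ in (\ref{eq:D0}) gives in the same way
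\begin{equation}\label{eq:rho0}
\rho\simeq(\nu-1)\,\delta^2/\epsilon^2 .
\end{equation}

Identical disks order perfectly at $T=0$ for every $\epsilon\ne0$. With a weak spread
of weights they form domains of finite mean length $1/\rho$. At equal distance from
criticality, the domains of period three are asymptotically half as long as those of
period two. The tails of (\ref{eq:exp}) and the plateaus (\ref{eq:plateau}), where
$\delta^2=c(1-c)d^2$, both agree with (\ref{eq:rho0}). The second comparison is an
independent check, since (\ref{eq:plateau}) makes no use of the log-gamma solution.

\section{Conclusions}\label{sec:con}

\subsection{Analogies}

On the side of period two, the random weights act like a random field on an Ising
chain. Accordingly $R_2$ is the Bessel ratio of \cite{MW68,CGG19}, and
(\ref{eq:rho0}) has the Imry--Ma form \cite{IM75}. For that chain the leading
low-temperature law is proved in \cite{Col24}. The plateaus (\ref{eq:plateau}) resemble
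those of \cite{DVP78}.

The side of period three is not an Ising problem. Its three translates follow each
other in cyclic order, and walls can only be removed in triples. The Bessel function
is replaced by $I_3$ and the amplitude of the wall density doubles. The integral
(\ref{eq:MB}) contains both sides and the crossover between them.

\subsection{Discussion}

The critical point of \cite{GKLM} survives a simple form of friction and an
alternating sequence of disks \cite{LM22}. It does not survive a continuous spread of
weights, however small. What remains is a crossover, described by (\ref{eq:exact}) and
(\ref{eq:exp}) for the solvable family. Equation (\ref{eq:law}) shows that the spread
matters well outside this crossover. It controls the domains once $X\lesssim1$, that
is, for $|\epsilon|\gtrsim2\nu T\ln(T/\delta)$.

The results have three limitations. They assume the postulate of configurational
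statistics, as does \cite{GKLM}. When $|\epsilon|$ and $T$ are both of order $\delta$,
the exact formulas cover only the family (\ref{eq:lg}) and its exponential limit. For
general distributions, statement (ii) leaves open which points of $\mathcal{C}$ other
than atoms are critical inside the window $|2J-u_+|<3(u_+-u_-)$.

\subsection{Outlook}

Equations (\ref{eq:plateau}) and (\ref{eq:rho0}) have no adjustable parameters and do
not involve a calibration of $T$. They offer a test of configurational statistics with
disks of equal size made from different materials. Quenched random sizes remain to be
treated. Three unequal disks can be stable at the same wall \cite{LM22}, so that the
allowed steps of the path become random too.

\section*{References}
\begin{thebibliography}{99}
\bibitem{EO89} Edwards S F and Oakeshott R B S 1989 \emph{Physica} A \textbf{157} 1080
\bibitem{BS06} Bowles R K and Saika-Voivod I 2006 \emph{Phys. Rev.} E \textbf{73} 011503
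\bibitem{GKLM} Gundlach N, Karbach M, Liu D and M\"uller G 2013 \emph{J. Stat. Mech.}
P04018 (arXiv:1207.5475)
\bibitem{MLB14} Moore C, Liu D, Ballnus B, Karbach M and M\"uller G, Disks in a narrow
channel jammed by gravity and centrifuge, arXiv:1312.5854
\bibitem{LM20} Liu D and M\"uller G, Jammed disks of two sizes in a narrow channel,
arXiv:2011.10089
\bibitem{LM22} Liu D and M\"uller G, Jammed disks of two sizes and weights in a channel:
alternating sequences, arXiv:2111.12135
\bibitem{LKM25} Liu D, Karbach M and M\"uller G, Jammed disks of two sizes in a channel:
segregation driven by steric forces, arXiv:2507.05420
\bibitem{Sep12} Sepp\"al\"ainen T 2012 \emph{Ann. Probab.} \textbf{40} 19
\bibitem{CGS24} Corwin I, Gu Y and Sorensen E, Periodic Pitman transforms and jointly
invariant measures, arXiv:2409.03613
\bibitem{DVP78} Derrida B, Vannimenus J and Pomeau Y 1978 \emph{J. Phys.} C \textbf{11} 4749
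\bibitem{BA83} Bruinsma R and Aeppli G 1983 \emph{Phys. Rev. Lett.} \textbf{50} 1494
\bibitem{AW90} Aizenman M and Wehr J 1990 \emph{Commun. Math. Phys.} \textbf{130} 489
\bibitem{IM75} Imry Y and Ma S-K 1975 \emph{Phys. Rev. Lett.} \textbf{35} 1399
\bibitem{MW68} McCoy B M and Wu T T 1968 \emph{Phys. Rev.} \textbf{176} 631
\bibitem{DH83} Derrida B and Hilhorst H J 1983 \emph{J. Phys.} A \textbf{16} 2641
\bibitem{CGG19} Comets F, Giacomin G and Greenblatt R L 2019 \emph{Commun. Math. Phys.}
\textbf{369} 171
\bibitem{Col24} Collin O, On the large interaction asymptotics of the free energy density
of the Ising chain with disordered centered external field, arXiv:2403.19626; see also
arXiv:2511.18912
\bibitem{FK60} Furstenberg H and Kesten H 1960 \emph{Ann. Math. Statist.} \textbf{31} 457
\bibitem{Hen97} Hennion H 1997 \emph{Ann. Probab.} \textbf{25} 1545
\bibitem{GNS06} Gamarnik D, Nowicki T and Swirszcz G 2006 \emph{Random Struct. Algorithms}
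\textbf{28} 76
\bibitem{Cha06} Chatterjee S 2006 \emph{Ann. Probab.} \textbf{34} 2061
\end{thebibliography}
\end{document}
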